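# Series of Fireballs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli and Guerrieri proved that Ehrhard's multi types characterise termination in the split fireball calculus, a presentation of open call-by-value. Every type derivation bounds the length of evaluation and the size of the normal form, and the bounds are exact for tight derivations.

This paper gives a short, self-contained proof of their theorem. All the derivations of a program are collected in a power series in three indeterminates, and a direct calculation factorises that series. Correctness, completeness and the exact bounds are read off the factorisation, as is the uniqueness of the tight derivation.

The calculation rests on one observation. When free variables are interpreted by a vector that absorbs its arguments, every inert term is a scalar multiple of that vector.

## 1 Introduction

Multi types, or non-idempotent intersection types, can measure computations. Since de Carvalho's work [8], a typical result says that a term is typable exactly when it terminates, and that suitable derivations tell how long it runs and how large its result is.

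For weak call-by-value evaluation of possibly open terms [2], this result is the main theorem of Accattoli and Guerrieri's *Types of Fireballs* [3]. A program $p$ of their split fireball calculus is typable if and only if it has an evaluation $d$ to a normal form $q$. Every derivation $\pi$ for $p$ then satisfies $|d|+|q|\le|\pi|$. Moreover, $p$ has a *tight* derivation, and every tight derivation $\pi$, with type context $\Gamma$, satisfies
$$|\pi|=|d|+|q|=|d|+|\Gamma|.$$

*The usual proof.* The argument in [3, Sects. 5–8] has two parts. The dynamic part moves derivations forwards and backwards along evaluation. It uses five statements: a lemma on splitting and merging derivations of values, substitution, anti-substitution, subject reduction and subject expansion.

The static part, where open terms make the difficulty, uses ten statements about normal forms. They construct derivations, construct tight ones, propagate inertness from contexts to types, and compare normal forms with derivations and with types, first by inequalities and then by equalities. Several need a stronger induction hypothesis for inert terms.

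*Series of fireballs.* We count derivations instead of constructing and transforming them. Each derivation receives a monomial in $z$, $a$ and $b$. The exponent of $z$ is its size, the total degree in $a$ and $b$ is the size of its final judgement, and $b$ is absent exactly when it is tight. Let $G(p)$ be the sum of these monomials over all derivations for $p$. We show that $G(p)=0$ if $p$ diverges, and that otherwise
$$G(p)=z^{|d|}\,(za)^{|q|}\,(1+bA)$$
for some series $A$. This identity contains the whole theorem. The gains are the following.

1. *No separate treatment of correctness and completeness.* Two equations, Lemma 2 and Proposition 3, replace the dynamic part.
2. *No inspection of derivations for normal forms.* One calculation, Proposition 4, replaces the static part. It covers tight and arbitrary derivations together, and both notions of size.
3. *A sharper conclusion.* The constant $1$ in the identity says that the tight derivation is unique.

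The calculus, the type system and the notion of tightness are exactly those of [3]. The only added tool is the arithmetic of series with non-negative coefficients.

*Related work.* The type system is due to Ehrhard [11]. For closed terms, exact evaluation lengths were obtained by Díaz-Caro, Manzonetto and Pagani [10]. The closest later results are those of Accattoli, Guerrieri and Leberle [5] and of Accattoli and Guerrieri [4] for the value substitution calculus. They keep the two-part scheme described above. Kesner and Viso [14] and Barenbaum, Kesner and Milicich [6] obtain exact call-by-value measures from other type systems, with counters in the style of Accattoli, Graham-Lengrand and Kesner [1].

Reading terms as power series is Girard's idea [12], developed by Lamarche [16] and by Laird, Manzonetto, McCusker and Pagani [15], who also use weights to count steps. Dal Lago, Fiorillo and Pistone [9] use such series as generating functions for probabilistic programs, and relate their monomials to multi type derivations. Section 3 adapts this known technique to the present calculus.

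The vector of Sect. 4 is a weighted analogue of the *ogre*, the term that consumes any number of arguments [7,10]. Its role also recalls the accumulators of Grégoire and Leroy [13]. To our knowledge, its use to factorise the series of derivations, and so to obtain exact bounds, is new.

*Proofs.* Appendix A contains the proofs of all numbered statements. They use no result from the literature.

## 2 Fireballs and Their Types

This section fixes the definitions, which come from [3].

*The split fireball calculus.* Variables range over a countably infinite set, and terms are taken up to renaming of bound variables.

$$
\begin{array}{lrcl}
\text{Terms} & t,u,s &::=& x\mid \lambda x.t\mid tu\\
\text{Values} & v &::=& x\mid\lambda x.t\\
\text{Fireballs} & f &::=& v\mid i\\
\text{Inert terms} & i &::=& xf_1\dots f_n\quad(n>0)\\
\text{Evaluation contexts} & C &::=& \langle\cdot\rangle\mid tC\mid Cf\\
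\text{Environments} & E &::=& [x_1{\leftarrow}i_1]\dots[x_n{\leftarrow}i_n]\quad(n\ge0)\\
\text{Programs} & p,q &::=& (t,E)
\end{array}
$$

The empty environment is $\epsilon$, and juxtaposition concatenates environments. An *expression* $e$ is a term or a program. A *coerced value* is a program $(v,\epsilon)$.

Evaluation $\to$ is the union of the following two rules, in which the bound variable $x$ is chosen not to be free in $C$:
$$
\begin{aligned}
(C\langle(\lambda x.t)v\rangle,E)&\to_{\beta_v}(C\langle t\{x{\leftarrow}v\}\rangle,E),\\
(C\langle(\lambda x.t)i\rangle,E)&\to_{\beta_i}(C\langle t\rangle,[x{\leftarrow}i]E).
\end{aligned}
$$
An evaluation $d:p\to^*q$ has $|d|$ steps. It is *normalising* if $q$ is *normal*, that is, if no rule applies to $q$.

**Lemma 1 (Shape of normal programs).** *Every normal program has the form $(f,E)$.*

The size of expressions is given by
$$|v|=0,\qquad |tu|=|t|+|u|+1,\qquad |(t,\epsilon)|=|t|,\qquad |(t,E[x{\leftarrow}i])|=|(t,E)|+|i|.$$
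Inert terms have positive size. Hence a normal program has size $0$ exactly when it is a coerced value.

*Multi types.* Linear types and multi types are generated by
$$L::=M\multimap N,\qquad M,N::=[L_1,\dots,L_n]\quad(n\ge0).$$
Brackets denote finite multisets, $\uplus$ is their sum, and $\mathbf 0$ is the empty multiset. A *type context* $\Gamma$ maps variables to multi types, with $\mathrm{dom}(\Gamma)=\{x\mid\Gamma(x)\ne\mathbf 0\}$ finite. Contexts are summed pointwise, and the notation $\Gamma,x{:}M$ presupposes $\Gamma(x)=\mathbf 0$. The typing rules are:

$$
\frac{}{x{:}M\vdash x:M}\,\mathsf{ax}
\qquad
\frac{\Gamma\vdash t:[M\multimap N]\qquad\Delta\vdash u:M}{\Gamma\uplus\Delta\vdash tu:N}\,@
$$
$$
\frac{\Gamma_1,x{:}M_1\vdash t:N_1\quad\cdots\quad\Gamma_n,x{:}M_n\vdash t:N_n}{\Gamma_1\uplus\dots\uplus\Gamma_n\vdash\lambda x.t:[M_1\multimap N_1,\dots,M_n\multimap N_n]}\,\lambda\quad(n\ge0)
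$$
$$
\frac{\Gamma\vdash t:M}{\Gamma\vdash(t,\epsilon):M}\,\mathsf{es}_\epsilon
\qquad
\frac{\Gamma,x{:}M\vdash(t,E):N\qquad\Delta\vdash i:M}{\Gamma\uplus\Delta\vdash(t,E[x{\leftarrow}i]):N}\,\mathsf{es}_@
$$

We write $\pi\triangleright\Gamma\vdash e:M$ when $\pi$ derives that judgement.

*Sizes and tightness.* The size $|\pi|$ counts the $@$ rules in $\pi$. The size $|M|$ counts the occurrences of $\multimap$ in $M$, and $|\Gamma|=\sum_x|\Gamma(x)|$. Only $\mathbf 0$ has size $0$.

The *inert* multi types are defined inductively: $[\mathbf 0\multimap N_1,\dots,\mathbf 0\multimap N_n]$, with $n\ge0$, is inert if all the $N_j$ are. A derivation $\pi\triangleright\Gamma\vdash e:M$ is *tight* if $M=\mathbf 0$ and every $\Gamma(x)$ is inert.

## 3 Fireballs in Series

Here we turn the typing rules into equations between series, and show that an evaluation step removes one factor $z$.

*Series.* Take commuting indeterminates $z$, $a$, $b$, and $x_L$ for each variable $x$ and linear type $L$. A *monomial* is a finite product of indeterminates. A *series* is a formal sum of monomials with coefficients in $\mathbb N\cup\{\infty\}$, where $0\cdot\infty=0$. Countable sums of series always exist and can be regrouped freely, and products distribute over them. No cancellation can occur.

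Multi types and type contexts are encoded as monomials:
$$x^{[L_1,\dots,L_n]}=x_{L_1}\cdots x_{L_n},\qquad X^\Gamma=\prod_x x^{\Gamma(x)}.$$
The monomial $X^\Gamma$ determines $\Gamma$, and $X^{\Gamma\uplus\Delta}=X^\Gamma X^\Delta$.

A series is *$x$-free* if no $x_L$ occurs in it. Every series $A$ can be written in exactly one way as
$$A=\sum_M \mathsf{coef}_{x:M}(A)\;x^M\qquad\text{with every }\mathsf{coef}_{x:M}(A)\ x\text{-free.}$$

*Vectors.* A *vector* is a family $B=(B_M)_M$ of series indexed by multi types. It is *multiplicative* if $B_{\mathbf 0}=1$ and $B_{M\uplus N}=B_MB_N$ for all $M,N$. Replacing each $x^M$ by $B_M$ in the decomposition above gives the series
$$A[x:=B]=\sum_M\mathsf{coef}_{x:M}(A)\;B_M.$$
The map $A\mapsto A[x:=B]$ has two properties.

- **(P1)** It commutes with countable sums and with multiplication by $x$-free series, because each $\mathsf{coef}_{x:M}$ does.
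- **(P2)** If $B$ is multiplicative, it also preserves $1$ and products. Indeed, it is then the ordinary substitution of $B_{[L]}$ for each indeterminate $x_L$.

*The vector of an expression.* Define $[\![e]\!]$ by
$$[\![e]\!]_M=\sum_{\pi\,\triangleright\,\Gamma\vdash e:M}z^{|\pi|}X^\Gamma,$$
where both $\Gamma$ and $\pi$ vary. For counting, derivations are taken up to renaming of bound variables, and the premises of a $\lambda$ rule are listed along an enumeration of its multi type, fixed once for each multiset. These conventions affect neither the derivable judgements nor the sizes of their derivations.

The shape of $e$ determines the last rule of a derivation. Once the types in that rule are given, the derivations of its premises are chosen independently. Their sizes add and their contexts add, so their monomials multiply. An $@$ rule contributes a further $z$. Discharging an assumption $x{:}M$ amounts to applying $\mathsf{coef}_{x:M}$. The rules therefore read:

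$$[\![x]\!]_M=x^M,\tag{1}$$
$$[\![tu]\!]_N=z\sum_M[\![t]\!]_{[M\multimap N]}\,[\![u]\!]_M,\tag{2}$$
$$[\![\lambda x.t]\!]_{[M_1\multimap N_1,\dots,M_n\multimap N_n]}=\prod_{j=1}^n\mathsf{coef}_{x:M_j}\big([\![t]\!]_{N_j}\big),\tag{3}$$
$$[\![(t,\epsilon)]\!]_N=[\![t]\!]_N,\qquad [\![(t,E[x{\leftarrow}i])]\!]_N=[\![(t,E)]\!]_N\big[x:=[\![i]\!]\big].\tag{4}$$

Only (1) introduces indeterminates $x_L$, and (3) removes them at the binder of $x$. So $[\![t]\!]_M$ is $x$-free whenever $x$ is not free in $t$.

Equations (1) and (3) also show that *the vector of a value is multiplicative*. This is the one property of values that we need.

**Lemma 2 (Substitution).** *For every term $t$, value $v$ and multi type $N$,*
$$[\![t\{x{\leftarrow}v\}]\!]_N=[\![t]\!]_N\big[x:=[\![v]\!]\big].$$

The next equation expresses quantitative subject reduction and expansion together.

**Proposition 3 (One step, one factor).** *If $p\to p'$, then $[\![p]\!]_N=z\,[\![p']\!]_N$ for every $N$.*

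## 4 The Fire-Eater

We now treat normal forms. A free variable accepts any number of arguments and never creates a redex. We look for a vector that behaves in the same way, so that applying it to an argument returns it up to a scalar factor.

*The vector $\omega$.* Define, by induction on types,
$$\omega_{[M_1\multimap N_1,\dots,M_n\multimap N_n]}=\prod_{j=1}^n a\,b^{|M_j|}\,\omega_{N_j}.$$
This vector is multiplicative and satisfies
$$\omega_{[M\multimap N]}=a\,b^{|M|}\,\omega_N.\tag{5}$$
Its defining recursion mirrors those of size and inertness, since $|M_j\multimap N_j|=1+|M_j|+|N_j|$, and $|M_j|=0$ means $M_j=\mathbf 0$. Thus $\omega_M$ is a monomial of degree $|M|$, and it contains no $b$ exactly when $M$ is inert.

Let $\overline A$ be the result of substituting $\omega_{[L]}$ for $x_L$ in $A$, for all $x$ and $L$. This operation preserves sums and products, fixes $z$, and sends $x^M$ to $\omega_M$.

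*The census.* The *census* of an expression $e$ is the following series in $z,a,b$:
$$G(e)=\sum_M b^{|M|}\,\overline{[\![e]\!]_M}.$$
Equivalently, $G(e)$ is the sum, over all derivations $\pi\triangleright\Gamma\vdash e:M$, of the *weights*
$$w(\pi)=z^{|\pi|}\,b^{|M|}\prod_x\omega_{\Gamma(x)}.$$
The last product has degree $|\Gamma|$, and it contains no $b$ exactly when all the $\Gamma(x)$ are inert. Writing $w(\pi)=z^{|\pi|}a^mb^n$, we therefore have
$$m\le|\Gamma|,\qquad m+n=|\Gamma|+|M|,\qquad n=0\iff\pi\text{ is tight}.\tag{6}$$

*Normal forms.* Say that a series has *rank $k$* if it equals $(za)^k(1+bA)$ for some series $A$. Ranks add under products, because
$$(1+bA)(1+bA')=1+b(A+A'+bAA').$$

By (2) and (5), applying $\omega$ to an argument $u$ gives back $\omega$ multiplied by $za\,G(u)$. Each application in a normal form thus contributes one factor $za$.

**Proposition 4 (Normal forms have their size as rank).**

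1. *Inert terms: for every inert term $i$ there is a series $c_i$ of rank $|i|$ such that $\overline{[\![i]\!]_N}=c_i\,\omega_N$ for all $N$.*
2. *Normal expressions: if $e$ is a fireball or a normal program, then $G(e)$ has rank $|e|$.*

## 5 Correctness, Completeness, and Exact Bounds

Propositions 3 and 4 combine into the identity announced in the introduction.

**Theorem 5 (Factorisation of the census).** *Let $p$ be a program. If $p$ has no normalising evaluation, then $G(p)=0$. If $d:p\to^*q$ is normalising, then for some series $A$*
$$G(p)=z^{|d|+|q|}\,a^{|q|}\,(1+bA).$$

*Example.* The program $p=((\lambda y.y)(xx),\epsilon)$ evaluates in one step to $q=(y,[y{\leftarrow}xx])$, which has size $1$. Put
$$S=G(x)=\sum_Mb^{|M|}\omega_M=1+ab+\cdots.$$
Then $c_{xx}=zaS$ and $G(q)=zaS^2$, so
$$G(p)=z^2aS^2=z^2a+2z^2a^2b+\cdots.$$
The first monomial is the weight of the tight derivation. That derivation has two $@$ rules and ends with $x{:}[\mathbf 0\multimap\mathbf 0]\vdash p:\mathbf 0$.

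*The main theorem.* It remains to translate Theorem 5 by means of (6).

**Theorem 6 (Correctness, completeness, exact bounds).** *A program $p$ is typable if and only if it has a normalising evaluation. For every normalising evaluation $d:p\to^*q$, the following hold.*

1. *Bounds: every derivation $\pi\triangleright\Gamma\vdash p:M$ satisfies $|d|+|q|\le|\pi|$ and $|q|\le|\Gamma|$.*
2. *Tight typability: $p$ has exactly one tight derivation.*
3. *Exact bounds: if $\pi\triangleright\Gamma\vdash p:\mathbf 0$ is tight, then*
$$|\pi|=|d|+|q|=|d|+|\Gamma|.$$
*Moreover, $\mathrm{dom}(\Gamma)=\emptyset$ if and only if $q$ is a coerced value, and in that case $|\pi|=|d|$.*
4. *Least judgement: if $\pi\triangleright\Gamma\vdash p:M$ is not tight, then $|\Gamma|+|M|>|q|$.*

This statement includes the four theorems called correctness, completeness, tight correctness and tight completeness in [3]. The uniqueness in Point 2 and the strict inequality in Point 4 go beyond them.

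*Relational semantics.* The relational semantics of $p$ is the set of pairs $(\Gamma,M)$ such that $\Gamma\vdash p:M$ is derivable. Its two properties established in [3] follow as well.

**Corollary 7 (Invariance and adequacy).** *If $p\to p'$, then $p$ and $p'$ have the same relational semantics. The relational semantics of $p$ is non-empty if and only if $p$ has a normalising evaluation.*

## 6 Conclusions

We have reproved the quantitative characterisation of open call-by-value termination of [3], for the same calculus and the same types. The proof rests on three facts.

1. Values denote multiplicative vectors, so substituting a value is a substitution of indeterminates.
2. An evaluation step removes exactly one factor $z$.
3. Once free variables are interpreted by $\omega$, inert terms are scalar multiples of $\omega$. Arguments of inert terms and entries of environments then contribute only scalar factors.

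Existence, uniqueness and exactness of tight derivations become a single statement: the part of the census without $b$ is the monomial $z^{|d|+|q|}a^{|q|}$.

## A Technical Appendix

### A.1 Proofs of Sect. 2

**Proof of Lemma 1 (Shape of normal programs).** We show by induction that every term $t$ is a fireball or has the form $C\langle r\rangle$ with $r=(\lambda x.s)f$. In the second case $(t,E)$ is not normal, so the lemma follows.

Values are fireballs. For $t=t_1t_2$ there are three cases.

- If $t_2$ is not a fireball, then $t_2=C\langle r\rangle$ by induction. Take the context $t_1C$.
- If $t_2$ is a fireball and $t_1$ is not, then $t_1=C\langle r\rangle$ by induction. Take the context $Ct_2$.
- If both are fireballs, then $t$ is itself of the form $r$ when $t_1$ is an abstraction, and is inert otherwise. ∎

### A.2 Proofs of Sect. 3

**Proof of Lemma 2 (Substitution).** Put $h(A)=A[x:=[\![v]\!]]$. Since $[\![v]\!]$ is multiplicative, (P1) and (P2) show that $h$ preserves sums and products and fixes $x$-free series. We prove $[\![t\{x{\leftarrow}v\}]\!]_N=h([\![t]\!]_N)$ for all $N$, by induction on $t$.

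- *Variable.* We have $h(x^N)=[\![v]\!]_N$, and $h(y^N)=y^N$ for $y\ne x$.
- *Application.* Apply $h$ to (2) and use the induction hypothesis on both factors.
- *Abstraction.* Let $t=\lambda y.s$, with $y\ne x$ and $y$ not free in $v$. For any series $A$,
$$h(A)=\sum_Mh\big(\mathsf{coef}_{y:M}(A)\big)\,y^M.$$
Each $h(\mathsf{coef}_{y:M}(A))$ is $y$-free, because the components of $[\![v]\!]$ are. By uniqueness of the decomposition, $h$ commutes with $\mathsf{coef}_{y:M}$. For $N=[M_1\multimap N_1,\dots,M_n\multimap N_n]$, equation (3) and the induction hypothesis now give
$$h([\![t]\!]_N)=\prod_j\mathsf{coef}_{y:M_j}\big([\![s\{x{\leftarrow}v\}]\!]_{N_j}\big)=[\![t\{x{\leftarrow}v\}]\!]_N.\qquad∎$$

**Proof of Proposition 3 (One step, one factor).** Let $p=(C\langle r\rangle,E)$, where $r=(\lambda x.t)f$ is the contracted redex and $x$ is not free in $C$. Put $h(A)=A[x:=[\![f]\!]]$. We first show, by induction on $C$, that for all $N$
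$$[\![C\langle r\rangle]\!]_N=z\,h\big([\![C\langle t\rangle]\!]_N\big).\tag{7}$$

- If $C=\langle\cdot\rangle$, then (2) and (3) give
$$[\![r]\!]_N=z\sum_M\mathsf{coef}_{x:M}([\![t]\!]_N)\,[\![f]\!]_M=z\,h([\![t]\!]_N).$$
- If $C=sC'$, then the components of $[\![s]\!]$ are $x$-free. By (2), the induction hypothesis and (P1),
$$[\![C\langle r\rangle]\!]_N=z\sum_M[\![s]\!]_{[M\multimap N]}\cdot z\,h\big([\![C'\langle t\rangle]\!]_M\big)=z\,h\big([\![C\langle t\rangle]\!]_N\big).$$
- If $C=C'f'$, the same calculation applies with $[\![f']\!]_M$ as the $x$-free factor.

For $E=[x_1{\leftarrow}i_1]\dots[x_n{\leftarrow}i_n]$, put
$$h_E(A)=A[x_1:=[\![i_1]\!]]\cdots[x_n:=[\![i_n]\!]].$$
By (4), $[\![(s,E)]\!]_N=h_E([\![s]\!]_N)$ for every term $s$. By (P1), $h_E$ commutes with multiplication by $z$. So (7) yields
$$[\![p]\!]_N=z\;h_E\big(h([\![C\langle t\rangle]\!]_N)\big).$$

If $f$ is inert, the right-hand side is $z\,[\![(C\langle t\rangle,[x{\leftarrow}f]E)]\!]_N$ by (4). If $f$ is a value, it is $z\,[\![(C\langle t\{x{\leftarrow}f\}\rangle,E)]\!]_N$ by Lemma 2, since $C\langle t\rangle\{x{\leftarrow}f\}=C\langle t\{x{\leftarrow}f\}\rangle$. In both cases it is $z\,[\![p']\!]_N$. ∎

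### A.3 Proofs of Sect. 4

**Proof of Proposition 4 (Normal forms have their size as rank).** Suppose that a term $t$ and a series $c$ satisfy $\overline{[\![t]\!]_N}=c\,\omega_N$ for all $N$. Then for every term $u$ and every $N$, equations (2) and (5) give
$$\overline{[\![tu]\!]_N}=z\sum_M c\,a\,b^{|M|}\,\omega_N\,\overline{[\![u]\!]_M}=c\cdot za\,G(u)\cdot\omega_N.\tag{8}$$

We prove both points for fireballs by structural induction.

- *Value $v$.* The summand of $G(v)$ for $M=\mathbf 0$ is $1$, since $[\![v]\!]$ is multiplicative. All other summands are multiples of $b$. So $G(v)$ has rank $0=|v|$.
- *Inert term $i=xf_1\dots f_n$.* Start from $\overline{[\![x]\!]_N}=\omega_N$ and apply (8) $n$ times. This gives $\overline{[\![i]\!]_N}=c_i\,\omega_N$ with
$$c_i=\prod_{j=1}^n za\,G(f_j).$$
By induction, $c_i$ has rank $n+\sum_j|f_j|=|i|$. So does $G(i)=c_i\,G(x)$, because $x$ is a value.

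By Lemma 1, it remains to treat programs $(f,E)$. We use induction on the length of $E$.

- *Empty environment.* By (4), $G((f,\epsilon))=G(f)$, which has rank $|f|$.
- *Environment $E[x{\leftarrow}i]$.* Fix $N$ and put $A=[\![(f,E)]\!]_N$. By (4), Point 1 and $\overline{x^M}=\omega_M$,
$$\overline{[\![(f,E[x{\leftarrow}i])]\!]_N}=\sum_M\overline{\mathsf{coef}_{x:M}(A)}\;c_i\,\omega_M=c_i\,\overline A.$$
Hence $G((f,E[x{\leftarrow}i]))=c_i\,G((f,E))$, which has rank $|i|+|(f,E)|$. ∎

### A.4 Proofs of Sect. 5

**Proof of Theorem 5 (Factorisation of the census).** By Proposition 3, $p\to p'$ implies $G(p)=z\,G(p')$.

If $p$ has no normalising evaluation, it has evaluations of every length. Then $G(p)$ is a multiple of every power of $z$, so it is $0$.

If $d:p\to^*q$ is normalising, then $G(p)=z^{|d|}G(q)$, and $G(q)$ has rank $|q|$ by Proposition 4. ∎

**Proof of Theorem 6 (Correctness, completeness, exact bounds).** The coefficient of a monomial in $G(p)$ is the number of derivations for $p$ with that weight. So $p$ is typable exactly when $G(p)\ne0$. By Theorem 5, this holds exactly when $p$ has a normalising evaluation.

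Let $d:p\to^*q$ be such an evaluation, and put $\mu=z^{|d|+|q|}a^{|q|}$, so that $G(p)=\mu+b\,\mu A$. For a derivation $\pi\triangleright\Gamma\vdash p:M$, write $w(\pi)=z^{|\pi|}a^mb^n$ as in (6).

1. Every monomial of $G(p)$ is a multiple of $\mu$. Hence $|d|+|q|\le|\pi|$ and $|q|\le m\le|\Gamma|$.
2. The tight derivations are those whose weight contains no $b$. The only such monomial in $G(p)$ is $\mu$, and its coefficient is $1$.
3. If $\pi$ is tight, then $w(\pi)=\mu$. So $|\pi|=|d|+|q|$ and $|\Gamma|=m+n=|q|$. In particular, $\mathrm{dom}(\Gamma)=\emptyset$ exactly when $|q|=0$, that is, when $q$ is a coerced value. In that case $|\pi|=|d|$.
4. If $\pi$ is not tight, then $n\ge1$. So $|\Gamma|+|M|=m+n>|q|$. ∎

**Proof of Corollary 7 (Invariance and adequacy).** The judgement $\Gamma\vdash p:M$ is derivable exactly when some monomial $z^kX^\Gamma$ occurs in $[\![p]\!]_M$. Multiplication by $z$ does not affect this condition, so Proposition 3 gives invariance. Adequacy is the first assertion of Theorem 6. ∎
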